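# A short proof of the equivalence of Sobolev norms for the Schrödinger operator with inverse-square potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Killip, Miao, Visan, Zhang and Zheng compared the $L^p$ norms of $(-\Delta+a|x|^{-2})^{s/2}f$ and $(-\Delta)^{s/2}f$ for $0<s<2$. We give an elementary proof of their theorem in its full range, including the critical coupling. The difference of the two fractional powers has a homogeneous kernel of one sign, so it suffices to test it on a single power of $|x|$. This test reduces to an explicit Gaussian solution of the heat equation. No heat kernel bounds, square functions, multiplier theorems or spherical harmonics are used. The proof gives explicit constants, and for each sign of $a$ one of the two constants is optimal.

## 1. Introduction

Let $d\ge3$, $\Omega=\mathbb R^d\setminus\{0\}$ and $a\ge a_*:=-(\frac{d-2}{2})^2$. Let $L_a$ be the Friedrichs extension of $-\Delta+a|x|^{-2}$ from $C_c^\infty(\Omega)$, and let $q_a$ be its quadratic form. Put
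$$
\sigma=\tfrac{d-2}{2}-\sqrt{a-a_*},\qquad\text{so that}\qquad a=-\sigma(d-2-\sigma).
$$
The space $C_c^\infty(\Omega)$ is dense in $H^1(\mathbb R^d)$. Together with Hardy's inequality $|a_*|\int|x|^{-2}|f|^2\le\int|\nabla f|^2$, this shows that $L_a\geq0$, that $L_0=-\Delta$, and that $H^1$ is contained in the form domain of $L_a$.

For $f\in C_c^\infty(\mathbb R^d)$ and $0<s<2$, the formula
$$
\langle L_a^{s/2}f,\psi\rangle=\langle L_a^{s/4}f,L_a^{s/4}\psi\rangle,\qquad \psi\in C_c^\infty(\mathbb R^d),
$$
therefore defines $L_a^{s/2}f$ as a distribution. It agrees with the usual definition whenever $f$ lies in the $L^2$ domain of $L_a^{s/2}$. We shall see that it is always a locally integrable function. Its $L^p$ norm may be infinite.

**Theorem 1** ([KMVZZ, Theorem 1.2]). *Let $d\ge3$, $a\ge a_*$, $0<s<2$ and $1<p<\infty$. The following hold for all $f\in C_c^\infty(\mathbb R^d)$, with constants independent of $f$.*

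*(i) If $s+\sigma<d/p<d-\sigma$, then $\|(-\Delta)^{s/2}f\|_p\le C_1\|L_a^{s/2}f\|_p$.*

*(ii) If $\max\{s,\sigma\}<d/p<d-\sigma$, then $\|L_a^{s/2}f\|_p\le C_2\|(-\Delta)^{s/2}f\|_p$.*

### Previous proofs

Hassell and Lin [HL] proved (i) for $s=1$ and $a>a_*$. The proof of the full theorem in [KMVZZ] follows a scheme of Killip, Visan and Zhang [KVZ]. It starts from the heat kernel bounds of Liskevich–Sobol [LS] and Milman–Semenov [MS]. It then uses a Mikhlin multiplier theorem for $L_a$, Littlewood–Paley square functions, pointwise bounds on Riesz kernels and on differences of heat kernels, and Schur tests on several regions.

Miao, Su and Zheng [MSZ] gave a second proof, for $f\in C_c^\infty(\Omega)$. It also covers $d=2$ and a wider range of $s$, which we do not treat. It uses spherical harmonics, a multiplier theorem on the sphere, Fox $H$-functions and Calderón–Zygmund theory.

Frank, Merz and Siedentop [FMS] treated the fractional analogue of $L_a$ for $p=2$. They avoid square functions by combining a Hardy inequality with a "reverse Hardy inequality" for the difference of the two powers. They derive both inequalities from pointwise bounds on heat kernels and their differences. The $L^p$ extensions to fractional operators and half-spaces [M, BD, BM] use both heat kernel bounds and square functions. See [BM, §1.2] for a recent survey.

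### What is new

We keep the reduction of [FMS] to two Hardy-type inequalities. Our contribution is to prove both, for all admissible $p$, **without any pointwise estimate on the size of a kernel**.

The kernel of $e^{-tL_a}-e^{t\Delta}$ has one sign. In [KMVZZ, FMS] this fact is a step towards pointwise bounds. Here we combine it with the symmetry under dilations and rotations, which reduces the theorem to the behaviour of one scalar function, $t\mapsto(e^{-tL_a}|x|^{-\beta})(e_1)$. That function is an elementary integral. The same argument covers $a>0$, $a<0$ and $a=a_*$. It also proves the classical $L^p$ Hardy inequality that is needed for (ii).

The proof is in Section 3. Beyond basic spectral theory, it uses only the two qualitative facts recalled in Section 2.

As a by-product we obtain explicit constants. For $\sigma<d/p<d-\sigma$, put
$$
\Lambda_a=2^s\,\frac{\Gamma\big(\frac{d/p-\sigma}{2}\big)\,\Gamma\big(\frac{d/p'-\sigma+s}{2}\big)}{\Gamma\big(\frac{d/p-\sigma-s}{2}\big)\,\Gamma\big(\frac{d/p'-\sigma}{2}\big)},
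$$
where $1/p+1/p'=1$ and $1/\Gamma(0)=0$. The number $\Lambda_0$ is the same expression with $\sigma=0$.

**Theorem 2.** *In Theorem 1 one may take*
$$
C_1=1+|\Lambda_0/\Lambda_a-1|,\qquad C_2=1+|\Lambda_a/\Lambda_0-1|.
$$
*If $a\le0$, then $C_1=\Lambda_0/\Lambda_a$, and this is the best constant in (i). If $a\ge0$, then $C_2=\Lambda_a/\Lambda_0$, and this is the best constant in (ii).*

To my knowledge these optimal constants are new for general $s$ and $p$. Theorem 2 is proved in Section 4 and is not needed for Theorem 1.

Several ingredients have precedents. Lemma 3 is the classical Schur test for homogeneous kernels; compare Stein and Weiss [SW]. For $a=0$, the Hardy constant $1/\Lambda_0$ obtained below is Herbst's [H]. Writing powers of $|x|$ as time integrals of heat kernels is a device used for Hardy inequalities by Bogdan, Dyda and Kim [BDK]. For $s=1$, $1<p\le2$ and nonnegative potentials, Dziubański [D] has a short proof of Riesz transform bounds that also rests on positivity; see also [O, §3].

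## 2. Two standard facts

Write $P_t^a=e^{-tL_a}$, $w_\beta(x)=|x|^{-\beta}$ and $\sigma_+=\max\{\sigma,0\}$. Let $e_1$ be the first coordinate vector.

**(A) Kernel and symmetry.** By interior elliptic regularity, $P^a_t$ maps $L^2$ continuously into $C^\infty(\Omega)$. It therefore has a symmetric kernel $h_t^a(x,y)$, continuous on $(0,\infty)\times\Omega\times\Omega$. The symmetries of $q_a$ give
$$
h^a_{\lambda^2t}(\lambda Rx,\lambda Ry)=\lambda^{-d}h^a_t(x,y)\qquad(\lambda>0,\ R\in O(d)).
$$

**(B) Monotonicity.** *If $a_*\le a\le b$, then $0\le h_t^b\le h_t^a$.*

We recall the reason, which includes the case $a=a_*$. For the bounded potentials $a\min\{|x|^{-2},n\}\le b\min\{|x|^{-2},n\}$, the corresponding inequalities follow from Trotter's product formula. To let $n\to\infty$, use the monotone convergence theorem for forms [S]:

> If nonnegative closed forms with a common dense domain converge monotonically on that domain to a closable form, then their semigroups converge strongly to the semigroup of its closure.

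Here the common domain is $H^1$, and the closures of the two limits are $q_a$ and $q_b$.

We use the kernel to define $P_t^ag$ for every measurable $g\ge0$.

## 3. Proof of Theorem 1

### Step 1. One test function suffices

**Lemma 3.** *Let $1<p<\infty$. Let $k:\Omega\times\Omega\to[0,\infty]$ be a Borel function with $k(\lambda Rx,\lambda Ry)=\lambda^{-d}k(x,y)$ for all $\lambda>0$ and $R\in O(d)$. Then*
$$
\int k(e_1,y)\,w_{d/p}(y)\,dy=\int k(x,e_1)\,w_{d/p'}(x)\,dx=:A .
$$
*If $A<\infty$, the integral operator with kernel $k$ has norm at most $A$ on $L^p$.*

*Proof.* For a unit vector $\omega$, some reflection exchanges $e_1$ and $\omega$. Hence $k(e_1,r\omega)=k(\omega,re_1)=r^{-d}k(\omega/r,e_1)$. In polar coordinates, the substitution $r\mapsto1/r$ turns the first integral into the second.

By invariance,
$$
\int k(x,y)w_{d/p}(y)\,dy=Aw_{d/p}(x),\qquad \int k(x,y)w_{d/p'}(x)\,dx=Aw_{d/p'}(y).
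$$
Hölder's inequality and the first identity give
$$
\Big(\int k(x,y)|g(y)|\,dy\Big)^p\le A^{p-1}w_{d/p'}(x)\int k(x,y)\,|y|^{d/p'}|g(y)|^p\,dy .
$$
Now integrate in $x$ and use the second identity. ∎

### Step 2. The heat flow of a power

**Lemma 4.** *Let $\sigma<\beta<d-\sigma$. Then $P_t^aw_\beta(x)=w_\beta(x)\,\Phi(t/|x|^2)$, where $\Phi=\Phi_{a,\beta}\in C^1([0,\infty))$ satisfies*
$$
\Phi(0)=1,\qquad |\Phi(t)|+|\Phi'(t)|\le C(1+t)^{-(\beta-\sigma)/2}.
$$
*In particular, $|\Phi(t)-1|\le C\min\{t,1\}$.*

*Proof.* Put $m=d/2-\sigma\ge1$. For $\tau>0$ let
$$
v_\tau(x)=\tau^{-m}e^{-|x|^2/(4\tau)},\qquad g_\tau=|x|^{-\sigma}v_\tau .
$$
The map $\tau\mapsto g_\tau$ is $C^1$ with values in $L^2$. We claim that
$$
P^a_tg_\tau=g_{t+\tau}.\tag{1}
$$

Since $\Delta|x|^{-\sigma}=a|x|^{-\sigma-2}$ on $\Omega$, every smooth function $v$ on $\Omega$ satisfies
$$
(-\Delta+a|x|^{-2})(|x|^{-\sigma}v)=-|x|^{\sigma}\operatorname{div}(|x|^{-2\sigma}\nabla v).\tag{2}
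$$
For radial $v$ the right side is $-r^{-\sigma}\big(v''+\frac{2m-1}{r}v'\big)$. Differentiating $v_\tau$, we find that $(-\Delta+a|x|^{-2})g_\tau=-\partial_\tau g_\tau$ on $\Omega$.

We next check that $g_\tau$ lies in the form domain. Take $\chi\in C_c^\infty(\mathbb R^d)$ equal to $1$ near $0$, and put $\chi_n(x)=\chi(x/n)-\chi(nx)$. Then $\chi_ng_\tau\in C_c^\infty(\Omega)$ and $\chi_ng_\tau\to g_\tau$ in $L^2$. By (2),
$$
q_a(\chi_ng_\tau)=\int|\nabla(\chi_nv_\tau)|^2|x|^{-2\sigma}\,dx\le C_\tau(1+n^{2-2m})\le 2C_\tau .
$$
By weak compactness, $g_\tau$ belongs to the form domain. Testing against the form core $C_c^\infty(\Omega)$ now gives $g_\tau\in\operatorname{dom}L_a$ and $L_ag_\tau=-\partial_\tau g_\tau$. Uniqueness for the heat equation in $L^2$ proves (1).

Put $\nu=(\beta-\sigma)/2$ and $\mu=m-\nu=(d-\sigma-\beta)/2$. Both are positive. Euler's integral gives
$$
\int_0^\infty\tau^{\mu-1}g_\tau\,d\tau=4^\nu\Gamma(\nu)\,w_\beta .
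$$
Apply $P_t^a$, use (1) and Tonelli's theorem, and rescale $\tau$ by $|x|^2$. This gives the asserted formula, with $\Phi(0)=1$ and
$$
\Phi(t)=\frac1{4^\nu\Gamma(\nu)}\int_0^\infty\tau^{\mu-1}G(t+\tau)\,d\tau,\qquad G(\tau)=\tau^{-m}e^{-1/(4\tau)}.\tag{3}
$$
The bounds follow from $G(\tau)+|G'(\tau)|\le C(1+\tau)^{-m}$ and
$$
\int_0^\infty\tau^{\mu-1}(1+t+\tau)^{-m}\,d\tau=C(1+t)^{-\nu}.\qquad∎
$$

### Step 3. Two positive kernels

Put $c_s=\frac{s/2}{\Gamma(1-s/2)}$. For $\lambda>0$,
$$
\lambda^{s/2}=c_s\int_0^\infty(1-e^{-t\lambda})\frac{dt}{t^{1+s/2}},\qquad
\lambda^{-s/2}=\frac1{\Gamma(s/2)}\int_0^\infty e^{-t\lambda}\,t^{s/2-1}\,dt.\tag{4}
$$
Accordingly, define
$$
K(x,y)=c_s\int_0^\infty\big|h_t^a(x,y)-h_t^0(x,y)\big|\frac{dt}{t^{1+s/2}},\qquad
J(x,y)=\frac1{\Gamma(s/2)}\int_0^\infty h^a_t(x,y)\,t^{s/2-1}\,dt .
$$
We use the same letters for the associated integral operators. By (A), the kernels are symmetric, $O(d)$-invariant, and homogeneous of degrees $-d-s$ and $-d+s$ respectively.

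The key point is that $h^a_t-h^0_t$ has one sign, by (B). Its absolute value can therefore be taken *after* integrating against $w_\beta$. For $\sigma_+<\beta<d-\sigma_+$, Lemma 4 applies to both $L_a$ and $L_0$, and gives
$$
Kw_\beta=\kappa(\beta)\,w_{\beta+s},\qquad \kappa(\beta)=c_s\int_0^\infty\big|\Phi_{a,\beta}(t)-\Phi_{0,\beta}(t)\big|\frac{dt}{t^{1+s/2}}<\infty.\tag{5}
$$
The integral converges because $|\Phi_{a,\beta}-\Phi_{0,\beta}|\le C\min\{t,1\}$ and $0<s<2$. Likewise, for $s+\sigma<\beta<d-\sigma$,
$$
Jw_\beta=\eta(\beta)\,w_{\beta-s},\qquad \eta(\beta)=\frac1{\Gamma(s/2)}\int_0^\infty\Phi_{a,\beta}(t)\,t^{s/2-1}\,dt<\infty.\tag{6}
$$

Apply Lemma 3 to $K(x,y)|y|^s$, using the second formula for $A$, and to $|x|^{-s}J(x,y)$, using the first. For $1<p<\infty$ and $g\ge0$ we obtain
$$
\|Kg\|_p\le\kappa(d/p')\,\big\||x|^{-s}g\big\|_p\qquad\text{if }\ \sigma<d/p<d-\sigma,\tag{7}
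$$
$$
\big\||x|^{-s}Jg\big\|_p\le\eta(d/p)\,\|g\|_p\qquad\text{if }\ s+\sigma<d/p<d-\sigma.\tag{8}
$$
For (7), note that $d/p'=d-d/p$ lies in $(\sigma_+,d-\sigma_+)$.

### Step 4. The two Hardy inequalities

**Proposition 5.** *Let $1<p<\infty$ and $f\in C_c^\infty(\mathbb R^d)$. Then $L_a^{s/2}f$ is locally integrable, and*
$$
\big\|L_a^{s/2}f-L_0^{s/2}f\big\|_p\le\kappa(d/p')\,\big\||x|^{-s}f\big\|_p\qquad\text{if }\ \sigma<d/p<d-\sigma,\tag{9}
$$
$$
\big\||x|^{-s}f\big\|_p\le\eta(d/p)\,\big\|L_a^{s/2}f\big\|_p\qquad\text{if }\ s+\sigma<d/p<d-\sigma.\tag{10}
$$

*Proof.* These are (7) and (8), once the use of (4) is justified. Put
$$
U_a=c_s\int_0^\infty|f-P^a_tf|\,\frac{dt}{t^{1+s/2}} .
$$
We have $\|f-e^{t\Delta}f\|_q\le\min\{t\|\Delta f\|_q,\,2\|f\|_q\}$ for $q=1,\infty$, so $U_0\in L^1\cap L^\infty$. Also $U_a\le U_0+K|f|$. By (5) and the symmetry of $K$,
$$
\int U_aw_\beta\le\int U_0w_\beta+\kappa(\beta)\int|f|\,w_{\beta+s}\qquad(\sigma_+<\beta<d-\sigma_+).\tag{11}
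$$
Fix $\beta=(d-s)/2$. This is admissible because $\sigma_+\le(d-2)/2$. The right side of (11) is finite because $\beta+s<d$. Thus
$$
u_a=c_s\int_0^\infty(f-P_t^af)\frac{dt}{t^{1+s/2}}\tag{12}
$$
converges absolutely in $L^1(w_\beta\,dx)$, and $|u_a-u_0|\le K|f|$ almost everywhere.

Let $\psi\in C_c^\infty(\mathbb R^d)$. Since $|\psi|\le Cw_\beta$, Lemma 4 shows that $|P^a_r\psi|\le C'w_\beta$ for all $r\ge0$, and that $P_r^a\psi\to0$ pointwise on $\Omega$ as $r\to\infty$. But $P^a_r\psi$ converges in $L^2$ to the projection of $\psi$ onto $\ker L_a$, so this projection vanishes.

The complex spectral measure $\rho$ of $L_a$ associated with the pair $f,\psi$ is therefore carried by $(0,\infty)$. Since $f,\psi\in H^1$, it satisfies $\int(1+\lambda)\,d|\rho|<\infty$. Fubini's theorem and (4) give, for every $r\ge0$,
$$
\langle u_a,P^a_r\psi\rangle=c_s\int_0^\infty\langle f-P_t^af,P_r^a\psi\rangle\frac{dt}{t^{1+s/2}}=\int\lambda^{s/2}e^{-r\lambda}\,d\rho(\lambda).\tag{13}
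$$
Taking $r=0$ shows that $u_a=L_a^{s/2}f$. Hence (9) follows from (7).

For (10) we may assume $u_a\in L^p$. Integrate (13) against $r^{s/2-1}dr/\Gamma(s/2)$. By (4), the right side becomes $\langle f,\psi\rangle$. The symmetry of $J$ and (8) then give
$$
|\langle f,\psi\rangle|\le\int|u_a|\,J|\psi|=\int|\psi|\,J|u_a|\le\eta(d/p)\,\|u_a\|_p\,\big\||x|^s\psi\big\|_{p'} .
$$
As $\psi$ runs through $C_c^\infty(\Omega)$, so does $|x|^s\psi$. Duality gives (10). ∎

### Step 5. Conclusion

The hypotheses of both (i) and (ii) imply $\sigma<d/p<d-\sigma$, so (9) holds in both cases.

In case (i), (10) holds for $L_a$. Therefore
$$
\|L_0^{s/2}f\|_p\le\|L_a^{s/2}f\|_p+\kappa(d/p')\big\||x|^{-s}f\big\|_p\le C_1\|L_a^{s/2}f\|_p .
$$
In case (ii), $s<d/p<d$, so (10) holds for $L_0$. Therefore
$$
\|L_a^{s/2}f\|_p\le\|L_0^{s/2}f\|_p+\kappa(d/p')\big\||x|^{-s}f\big\|_p\le C_2\|L_0^{s/2}f\|_p .
$$
This proves Theorem 1. ∎

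## 4. The constants: proof of Theorem 2

### Evaluation

Put $\alpha=s/2$, and let $m,\mu,\nu,G$ be as in Lemma 4. We use Euler's integrals in the forms
$$
\int_0^\infty\tau^{z-1}G(\tau)\,d\tau=4^{m-z}\Gamma(m-z)\qquad(z<m),
$$
$$
\frac1{\Gamma(\gamma)}\int_0^\infty\!\!\int_0^\infty t^{\gamma-1}\tau^{\mu-1}F(t+\tau)\,d\tau\,dt=\frac{\Gamma(\mu)}{\Gamma(\mu+\gamma)}\int_0^\infty\tau^{\mu+\gamma-1}F(\tau)\,d\tau\qquad(\gamma>0).
$$
The second holds whenever its right side converges absolutely.

For $\nu>\alpha$, formula (3) with $F=G$ and $\gamma=\alpha$ gives
$$
\eta(\beta)=2^{-s}\,\frac{\Gamma(\mu)\,\Gamma(\nu-\alpha)}{\Gamma(\mu+\alpha)\,\Gamma(\nu)} .
$$
In particular, $\eta(d/p)=1/\Lambda_a$.

Next take $F=-G'$ and $\gamma=1-\alpha$. This is allowed for all $\mu,\nu>0$, since $|G'(\tau)|\le C(1+\tau)^{-m-1}$. Integrating by parts in the first and last steps, we obtain
$$
\begin{aligned}
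c_s\int_0^\infty(1-\Phi_{a,\beta}(t))\frac{dt}{t^{1+\alpha}}
&=-\frac1{\Gamma(1-\alpha)}\int_0^\infty t^{-\alpha}\Phi_{a,\beta}'(t)\,dt\\
&=-\frac{\Gamma(\mu)}{4^\nu\Gamma(\nu)\Gamma(\mu+1-\alpha)}\int_0^\infty\tau^{\mu-\alpha}G'(\tau)\,d\tau\\
&=2^s\,\frac{\Gamma(\mu)\,\Gamma(\nu+\alpha)}{\Gamma(\mu-\alpha)\,\Gamma(\nu)} .
\end{aligned}\tag{14}
$$
For $\beta=d/p'$ this equals $\Lambda_a$. By (B), $\Phi_{0,\beta}-\Phi_{a,\beta}$ is nonnegative for $a\ge0$ and nonpositive for $a\le0$. The same is therefore true of $\Lambda_a-\Lambda_0$, and
$$
\kappa(d/p')=|\Lambda_a-\Lambda_0| .
$$
Step 5 now gives
$$
C_1=1+\frac{|\Lambda_a-\Lambda_0|}{\Lambda_a},\qquad C_2=1+\frac{|\Lambda_a-\Lambda_0|}{\Lambda_0}.
$$
In each case the denominator is positive under the corresponding hypothesis of Theorem 1. These are the stated values.

### Optimality

In both cases where optimality is claimed, $\max\{s,s+\sigma\}<d/p$, so $\Lambda_a$ and $\Lambda_0$ are positive. It suffices to find $f_N\in C_c^\infty(\Omega)$ such that
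$$
\frac{\|L_a^{s/2}f_N\|_p}{\|L_0^{s/2}f_N\|_p}\longrightarrow\frac{\Lambda_a}{\Lambda_0}\qquad(N\to\infty).\tag{15}
$$
Fix a nonzero, nonnegative, radial $f\in C_c^\infty(\Omega)$, and put
$$
f_N(x)=\int_0^Ne^{(s-d/p)\theta}f(e^{-\theta}x)\,d\theta .
$$
For $b\in\{0,a\}$, write the radial function $L_b^{s/2}f$ as $|x|^{-d/p}H_b(\log|x|)$. Since $f$ vanishes near the origin, the right side of (11) is finite for $\beta=d/p'$. Hence $H_b\in L^1(\mathbb R)$. By (12), the symmetry of $P^b_t$, Lemma 4 and (14),
$$
|S^{d-1}|\int_{\mathbb R}H_b=\int (L_b^{s/2}f)\,w_{d/p'}=\Lambda_b\int f\,w_{s+d/p'} .\tag{16}
$$

By scaling,
$$
L_b^{s/2}f_N(x)=|x|^{-d/p}\,(H_b*\mathbf 1_{[0,N]})(\log|x|).
$$
Consequently,
$$
\big(N|S^{d-1}|\big)^{-1/p}\,\|L_b^{s/2}f_N\|_p=\big\|\,NH_b(N\,\cdot)*\mathbf 1_{[0,1]}\big\|_{L^p(\mathbb R)}\longrightarrow\Big|\int_{\mathbb R}H_b\Big| ,
$$
by the usual theorem on approximate identities. Together with (16), this proves (15). ∎

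For example, if $s=1$ and $p=2$, then $\Lambda_a=\sqrt{a-a_*}$. Theorem 2 then returns the optimal constants given by the sharp $L^2$ Hardy inequality.
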